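\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation*}{Notation}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title{Regular orbits of automorphisms of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orbit of a permutation is \emph{regular} if its length is the order of the permutation. Our main result is that every automorphism of a finite connected vertex-transitive graph without $4$-cycles has a regular orbit, whatever the valency. In particular, its order is at most the number of vertices. We deduce that the latter bound also holds in every connected tetravalent vertex-transitive graph other than $\K_5$ and $\K_{4,4}$. This determines the best constant in a theorem of Poto\v{c}nik, Toledo and Verret.
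\end{abstract}
\maketitle

\section{Introduction}
Throughout, groups, graphs and digraphs are finite, and graphs are simple. If $g$ is a permutation, then an orbit of $\langle g\rangle$ whose length equals the order of $g$ is called a \emph{regular orbit} of $g$.

A permutation of degree $n$ with a regular orbit has order at most $n$, whereas a general permutation can have much larger order. It is therefore of interest to know in which transitive groups every element has a regular orbit. For primitive groups this was studied by Siemons and Zalesski~\cite{SZ} and by Giudici, Praeger and Spiga~\cite{GPS}. It was settled by Guest and Spiga~\cite{GS}, who showed that the only exceptions come from symmetric groups acting on subsets.

A transitive group is primitive exactly when all the non-empty graphs it preserves are connected. This led Poto\v{c}nik, Toledo and Verret~\cite{PTV} to raise the following question.

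\begin{question}\label{question}
How far do the results on regular orbits in primitive groups extend to automorphism groups of connected vertex-transitive graphs?
\end{question}

They answered it for cubic graphs, where $\K_{3,3}$ is the only graph having an automorphism with no regular orbit. They also asked for which $d$ there is a constant $c_d$ such that, in a connected vertex-transitive graph of valency $d$ and order $n$, every automorphism has order at most $c_dn$. They proved that one may take $c_3=1$ and $c_4=9$, and left open the best value of $c_4$.

Our main result gives an answer to Question~\ref{question} in all valencies at once: an automorphism with no regular orbit forces the graph to contain a $4$-cycle.

\begin{theorem}\label{theorem:main}
If $\Gamma$ is a connected vertex-transitive graph with no $4$-cycles, then every automorphism of $\Gamma$ has a regular orbit.
\end{theorem}

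For such graphs, and in particular for all those of girth at least $5$, we may thus take $c_d=1$ for every $d$. The proof uses the theorem of Guest and Spiga, and hence the classification of the finite simple groups.

We then consider small valencies, with $4$-cycles now allowed. It is convenient to start with digraphs. (Our digraphs may have loops, and a digraph is \emph{connected} if its underlying graph is.)

\begin{proposition}\label{prop:digraph}
In a connected vertex-transitive digraph of order $n$ and out-valency at most $3$, every automorphism has order at most $n$.
\end{proposition}

Combining this with Theorem~\ref{theorem:main}, we settle the tetravalent case.

\begin{theorem}\label{theorem:four}
Let $\Gamma$ be a connected tetravalent vertex-transitive graph of order $n$. If $\Gamma$ is isomorphic to neither $\K_5$ nor $\K_{4,4}$, then every automorphism of $\Gamma$ has order at most $n$.
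\end{theorem}

The largest order of an automorphism is $6$ for $\K_5$ and $12$ for $\K_{4,4}$, so the best value of $c_4$ is $3/2$. Circulants show that the bound $n$ in these results cannot be lowered. Moreover, the hypothesis on $4$-cycles in Theorem~\ref{theorem:main} cannot be dropped, even at the cost of finitely many exceptions in each valency.

\begin{proposition}\label{prop:examples}
For every $d\geq 6$, infinitely many connected vertex-transitive graphs of valency $d$ have an automorphism whose order exceeds the number of vertices.
\end{proposition}

We prove no upper bound for graphs of valency at least $5$ that contain a $4$-cycle. The only valency covered by none of \cite{PTV}, Theorem~\ref{theorem:four} and Proposition~\ref{prop:examples} is $5$, and we expect it to behave like the smaller ones.

\begin{conjecture}
Only finitely many connected vertex-transitive graphs of valency $5$ have an automorphism whose order exceeds the number of vertices.
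\end{conjecture}

\section{Proof of Proposition~\ref{prop:examples}}
Let $m=d-2$, let $r\geq 3$ be coprime to $m(m-1)$, and let $\Gamma$ be the Cartesian product of $\K_{m,m}$ with a cycle of length $r$. Then $\Gamma$ is connected and vertex-transitive, with valency $d$ and order $2mr$. Take the automorphism of $\K_{m,m}$ acting as an $m$-cycle on one part and as an $(m-1)$-cycle on the other, and combine it with a rotation of order $r$. The result has order $m(m-1)r$, which is greater than $2mr$ because $m\geq 4$.

\section{Proof of Proposition~\ref{prop:digraph}}
The argument with walks below is in the spirit of the one used in~\cite{PTV,SV} to bound the exponent of a Sylow $3$-subgroup of a vertex-stabiliser. Reduction along line digraphs is a standard device; see~\cite{PV}.

We use induction on $n$. Let $D$ be the digraph, let $G=\Aut(D)$ and let $g\in G$. As $D$ is finite and vertex-transitive, it is strongly connected and its in-valency equals its out-valency. By connectedness, every prime dividing $|G_v|$ divides the order of the group induced by $G_v$ on the out-neighbours of $v$. In particular, $G_v$ is a $\{2,3\}$-group.

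We may assume that $g$ has no regular orbit, so that every vertex is fixed by an element of prime order in $\langle g\rangle$. No such element fixes all the vertices. Hence $\langle g\rangle$ contains an involution $z$ and an element $t$ of order $3$, and every vertex moved by $z$ is fixed by $t$. It follows that $D$ has out-valency $3$.

There are $3^sn$ directed walks of length $s$, so there is a largest $s\geq 0$ such that $G$ is transitive on these walks. The stabiliser of a walk of length $s$ is intransitive on its three extensions by one step. An element of order $3$ fixing such a walk therefore fixes each extension. Repeating this with the last $s$ steps of each extension, we find that the element fixes every vertex, which is absurd. Thus $t$ fixes no walk of length $s$.

Consequently, the set of vertices moved by $z$ does not contain arbitrarily long walks. It therefore contains a vertex $u$ all of whose out-neighbours are fixed by $z$. Now $u$ and $u^z$ are distinct vertices with the same out-neighbours. Partition the vertices into classes according to their out-neighbourhoods. The classes have a common size, which is at least $2$, and each in-neighbourhood is a union of classes. It follows that the classes have size $3$ and are exactly the in-neighbourhoods.

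Define a multidigraph $D_1$ on the set of classes as follows: for each vertex $u$ of $D$, there is an arc from the in-neighbourhood of $u$ to the class containing $u$. Then $D_1$ is connected, of order $n/3$ and out-valency $3$, and $D$ is its line digraph. As $G$ is transitive on the arcs of $D_1$, these have a common multiplicity, which is $1$ or $3$. If it is $1$, then $G$ acts faithfully on the vertices of $D_1$, and $g$ has order at most $n/3$ by induction.

If it is $3$, then $D_1$ is a directed cycle of length $r=n/3$ with its arcs tripled, and $G=\Sym(3)\wr\C_r$. If $g$ is transitive on the classes, then $g^r$ induces permutations of the same order on all of them, so $g$ has order at most $3r$. Otherwise $g$ induces a permutation of order at most $r/2$ on the set of classes, and its order is at most $6(r/2)$. In both cases the order of $g$ is at most $n$.

\section{Preliminaries to the proof of Theorem~\ref{theorem:main}}
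Groups act on the right. We write $G_v$ for the stabiliser of $v$ in $G$, $\C_E(X)$ for the centraliser of $X$ in $E$, and $\omega(E)$ for the number of primes dividing $|E|$. For $\Delta\subseteq\{1,\ldots,m\}$, we regard $\Alt(\Delta)$ as a subgroup of $\Alt(m)$. Standard facts on coprime action, components and the generalised Fitting subgroup can be found in~\cite{KS}. We will also need the following two theorems.

\begin{theorem}[\cite{GS}]\label{GuestSpiga}
Let $G$ be a primitive group containing an element with no regular orbit. Then there are integers $m\geq 5$, $r\geq 1$ and $1\leq k\leq m/2$ such that $\Alt(m)^r\trianglelefteq G\leq\Sym(m)\wr\Sym(r)$, acting on the $r$-tuples of $k$-subsets of $\{1,\ldots,m\}$.
\end{theorem}

\begin{theorem}[Thompson, see {\cite[Theorem~5.3.11]{Gorenstein}}]\label{critical}
Every $p$-group $X$ has a characteristic subgroup $Y$ such that $Y/\Z(Y)$ is elementary abelian, $[X,Y]\leq\Z(Y)$, and every $p'$-automorphism of $X$ centralising $Y$ is trivial.
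\end{theorem}

Let $E$ and $X$ be subgroups of a group acting on a set. We say that a point $v$ is \emph{$X$-reduced} (for $E$) if $E_v$ centralises $X$. The next observation allows us to deal with several subgroups $X$ one after the other, without undoing earlier work.

\begin{lemma}\label{shrink}
If $x\in X$ and $v^x$ is $X$-reduced, then $E_{v^x}\leq E_v$.
\end{lemma}
\begin{proof}
Every element of $E_{v^x}$ commutes with $x$, and so fixes $v$.
\end{proof}

\begin{lemma}\label{coprime}
Let $V$ be an abelian $p$-group, let $R$ be a cyclic $p'$-group, and let $V\rtimes R$ act on a set $\Sigma$ with $V$ semiregular. Let $\mathcal W$ be the set of minimal non-trivial $R$-invariant subgroups of $V$ that are not centralised by $R$. Suppose that $\cA\subseteq\Sigma$ satisfies
\begin{equation}\label{star}
|\sigma^W\cap\cA|\neq 1\quad\text{for all $\sigma\in\Sigma$ and $W\in\mathcal W$.}
\end{equation}
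Then every $V$-orbit meeting $\cA$ contains a point $\sigma\in\cA$ such that $R_\sigma$ centralises $V$. Moreover, \eqref{star} holds if $\cA=\Sigma$, or if $\cA$ is the set of points moved by a permutation normalising $V$.
\end{lemma}
\begin{proof}
Let $W\in\mathcal W$. We claim that a $W$-orbit contains at most one point that is not $W$-reduced for $R$. Suppose that $r\in R_\sigma$ does not centralise $W$. As $\C_W(r)$ is $R$-invariant, it is trivial, and so $\sigma$ is the only fixed point of $r$ in $\sigma^W$. If $r'\in R$ fixes a point of $\sigma^W$, then it stabilises $\sigma^W$ and commutes with $r$, hence it fixes $\sigma$. If $r'$ does not centralise $W$, then it too has just one fixed point in $\sigma^W$. This proves the claim.

By~\eqref{star}, the $W$-orbit of a point of $\cA$ thus contains a $W$-reduced point of $\cA$. Move to such a point for each $W\in\mathcal W$ in turn. By Lemma~\ref{shrink}, the stabiliser of the last point centralises every member of $\mathcal W$. By Maschke's Theorem it centralises all the elements of order $p$ in $V$, and so it centralises $V$.

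For the final statement, note that $|W|\geq 3$. If a permutation $t$ normalising $V$ fixes $\sigma$, then it moves exactly $|W|-|\C_W(t)|$ points of $\sigma^W$, and this number is not $1$.
\end{proof}

We now extend Theorem~\ref{GuestSpiga} to some imprimitive actions. The choice of the subset $K$ in the proof is modelled on the treatment of actions on subsets in~\cite{GPS}.

\begin{lemma}\label{semisimple}
Let $N$ be a transitive permutation group on a set $B$, and suppose that $N$ is a direct product of nonabelian simple groups. Let $E$ be a cyclic subgroup of $\Sym(B)$ of squarefree order, normalising $N$, with $\C_E(N)=1$. If $E$ has no regular orbit, then there are a simple factor $T\cong\Alt(m)$ of $N$, a point $\beta\in B$ and an integer $s$ such that
$$2\leq s\leq\omega(E),\qquad m\geq s^2+1,$$
and $T_\beta$ contains $\Alt(\Delta)$ for some $\Delta$ with $|\Delta|\geq m-s+1$.
\end{lemma}
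\begin{proof}
We use induction on $|N|$. Suppose first that $N=N_1\times N_2$, with both factors non-trivial and $E$-invariant. Let $B'$ be an orbit of $N_i$. The kernel of $N_i$ on $B'$ is normal in $N$, and hence trivial. Let $E_i$ be the complement to $\C_E(N_i)$ in $E$, and apply the inductive hypothesis to $N_i$, $B'$ and the stabiliser of $B'$ in $E_i$. Either the conclusion of the lemma holds, or $B'$ contains an $N_i$-reduced point. If the latter occurs for all $i$ and $B'$, then Lemma~\ref{shrink} gives a point whose stabiliser in $E$ centralises $N$, and so is trivial, a contradiction.

We may thus assume that $N$ is a minimal normal subgroup of $NE$. Choose a block system $\mathcal B$, with more than one block, on which $NE$ is primitive. The kernel of this action meets $N$ trivially, so it centralises $N$ and meets $E$ trivially. As $E$ has no regular orbit on $\mathcal B$, Theorem~\ref{GuestSpiga} applies. Hence $N=\Alt(m)^r$, and the blocks are labelled by the $r$-tuples of $k$-subsets of $\{1,\ldots,m\}$, where $k\leq m/2$.

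The group $E$ is transitive on the $r$ coordinates. Write $E=E_1\times E_2$, where $|E_1|=r$ and $E_2$ normalises every factor. We may choose the labelling so that $E_1$ acts by permuting coordinates. Then $E_2$ acts in the same way on every coordinate, as a subgroup of $\Sym(m)$. Let $s=\omega(E_2)$. Given a $k$-subset $K$, choose a $k$-subset $K_0\neq K$, let $\mathfrak b$ be the block $(K,K_0,\ldots,K_0)$, and let $F$ be the stabiliser of $\mathfrak b$ in $E$. No non-identity element of $E_1$ stabilises $\mathfrak b$, so $F$ lies in $E_2$ and stabilises $K$. Also, $F\neq 1$.

Let $\Omega_1,\ldots,\Omega_c$ be a minimal collection of orbits of $E_2$ on $\{1,\ldots,m\}$ on whose union $E_2$ is faithful. Each $|\Omega_i|$ is divisible by a prime dividing none of the other $|\Omega_j|$. Thus $c\leq s$ and $c\leq m/2$. If $c\leq k$, then $c\leq k\leq m-c$. We can then choose $K$ to meet each $\Omega_i$ in a non-empty proper interval of the cyclic order given by a generator of $E_2$. This yields $F=1$, a contradiction. Therefore $1\leq k<c\leq s$. Since $m$ is at least the sum of $s$ distinct primes, $m\geq s^2+1$.

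Now let $K$ consist of one point from each of $\Omega_1,\ldots,\Omega_k$. (If $m=5$, then $k=1$, and we take $\Omega_1$ to be the orbit of length $3$.) Let $\Delta$ be the complement of $K$. The group $F$ fixes $\Omega_1\cup\cdots\cup\Omega_k$ pointwise, so it is faithful on $\Delta$ and $\omega(F)\leq s-k$. Let $U$ be the subgroup $\Alt(\Delta)$ of the first factor of $N$. It stabilises $\mathfrak b$ and is normalised by $F$. If $U$ fixes a point of $\mathfrak b$, then we are done, so assume that it does not.

If $m=5$, then $F$ is generated by a transposition. Having no regular orbit on $\mathfrak b$, it fixes $\mathfrak b$ pointwise. The same is then true of $U=[U,F]$, a contradiction. Hence $m\geq 6$, from which $|\Delta|\geq 5$ and $U$ is simple. Let $B'$ be an orbit of $U$ on $\mathfrak b$. For $\beta\in B'$, the group $E_\beta$ lies in the stabiliser of $B'$ in $F$. The inductive hypothesis therefore applies to $U$, $B'$ and this stabiliser, and gives an integer $s'$ with $2\leq s'\leq s-k$. In particular, $s\geq 3$ and $|\Delta|\geq s^2-s+3\geq 9$, so $U$ has only one natural action. It follows that some $U_\beta$ contains $\Alt(\Delta')$, where $\Delta'\subseteq\Delta$ and $|\Delta'|\geq m-k-s'+1\geq m-s+1$.
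\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
A vertex lies in a regular orbit of $g$ if and only if it is fixed by no element of prime order in $\langle g\rangle$. We may therefore work in the following setting.

\begin{hypothesis}\label{hyp}
Let $\Gamma$ be a connected graph with no $4$-cycles, let $G$ be a vertex-transitive group of automorphisms of $\Gamma$, and let $E$ be a cyclic subgroup of $G$ of squarefree order.
\end{hypothesis}

We must find a vertex $v$ with $E_v=1$. The absence of $4$-cycles is used only through the next lemma.

\begin{lemma}\label{square}
Assume Hypothesis~\ref{hyp}, and let $\{u,w\}$ be an edge. If $a\in G_w\setminus G_u$ and $b\in G_u\setminus G_w$, then $b$ moves $u^a$. In particular, $a$ and $b$ do not commute.
\end{lemma}
\begin{proof}
Otherwise $(u,w,u^a,w^b)$ is a $4$-cycle.
\end{proof}

It is well known that an abelian normal subgroup which is not semiregular gives rise to complete bipartite subgraphs (compare~\cite{PX}). We need a version of this for arbitrary normal subgroups.

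\begin{lemma}\label{faithful}
Assume Hypothesis~\ref{hyp}. Every normal subgroup of $G$ is faithful on each of its orbits. In particular, abelian normal subgroups of $G$ are semiregular.
\end{lemma}
\begin{proof}
Let $N\trianglelefteq G$ and let $N(v)$ be the kernel of $N$ on $v^N$. The groups $N(v)$ are conjugate in $G$ and have trivial intersection. If they are non-trivial, then $N(u)\neq N(w)$ for some edge $\{u,w\}$. Choose $a\in N(w)\setminus N(u)$ and $b\in N(u)\setminus N(w)$. After conjugating them by suitable elements of $N$, we may assume that $a$ moves $u$ and $b$ moves $w$. As $b$ fixes $u^a$, this contradicts Lemma~\ref{square}.
\end{proof}

\subsection{Normal $p$-subgroups}
We begin by looking for vertices that are reduced with respect to $\Op_p(G)$, the largest normal $p$-subgroup of $G$.

\begin{notation*}
For a prime $p$, let $t_p$ be a generator of the Sylow $p$-subgroup of $E$ (so possibly $t_p=1$). Fix a subgroup $Y$ of $\Op_p(G)$ as in Theorem~\ref{critical} and let $Z=\Z(Y)$. A vertex $v$ is \emph{$p$-admissible} if $[Y,t_p]\leq Z$ or $[Y,t_p]\nleq ZY_v$.
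\end{notation*}

\begin{lemma}\label{admissible}
Assume Hypothesis~\ref{hyp}. For every vertex $v$, the group $ZY_v$ is abelian and is normalised by the generalised Fitting subgroup $\mathrm F^*(G)$. The set of $p$-admissible vertices is non-empty and $\mathrm F^*(G)$-invariant.
\end{lemma}
\begin{proof}
By Lemma~\ref{faithful}, $Z$ is semiregular. Thus $[Y_v,Y_v]\leq Y_v\cap Z=1$ and $ZY_v$ is abelian. Since $[\mathrm F^*(G),Y]\leq Z$, we have $ZY_{v^x}=(ZY_v)^x=ZY_v$ for all $x\in\mathrm F^*(G)$. Finally, $\bigcap_vZY_v$ is an abelian normal subgroup of $G$ containing $Z$. It is semiregular, and hence equal to $Z$. So if $[Y,t_p]\nleq Z$, then $[Y,t_p]\nleq ZY_v$ for some $v$.
\end{proof}

\begin{proposition}\label{pcore}
Assume Hypothesis~\ref{hyp}, let $X=\Op_p(G)$ and let $v$ be a vertex. If $p\leq 3$, assume also that $v$ is $p$-admissible or that $t_{5-p}$ centralises $X$. Then $v^X$ contains an $X$-reduced vertex.
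\end{proposition}
\begin{proof}
Let $t=t_p$ and let $R$ be the complement to $\langle t\rangle$ in $E$. If $t$ centralises $X$, then we may replace $E$ by $R$ and assume that $t=1$. Otherwise, $[X,t]$ acts non-trivially on $v^X$ by Lemma~\ref{faithful}, and so $t$ moves a vertex of $v^X$. In that case, Lemma~\ref{admissible} allows us to assume that $t$ moves $v$.

Let $B=v^Y$. By Theorem~\ref{critical}, it suffices to find $u\in B$ such that $R_u$ centralises $Y$ and, if $t\neq 1$, such that $t$ moves $u$. We may replace $R$ by its stabiliser of $B$. Let $\Sigma$ be the set of $Z$-orbits in $B$. The kernel of $Y$ on $\Sigma$ is $A=ZY_v$, and the elementary abelian group $V=Y/A$ is regular on $\Sigma$.

We first show that an element $r\in R$ centralising both $V$ and $Z$ centralises $Y$. By coprime action, $Y=\C_Y(r)A$. For $a\in A$ and $c\in\C_Y(r)$ we have $[a^r,c]=[a,c]^r=[a,c]$, so $[A,r]$ centralises $\C_Y(r)$. It also centralises $A$, whence $[A,r]\leq Z$ and $[A,r]=[A,r,r]=1$, as required.

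We now define a non-empty subset $\cA$ of $\Sigma$.
\begin{enumerate}
\item If $t=1$ or $t$ does not stabilise $B$, let $\cA=\Sigma$.
\item If $t$ stabilises $B$ but does not centralise $V$, let $\cA$ be the set of members of $\Sigma$ not stabilised by $t$.
\item Otherwise, let $\cA$ be the set of members of $\Sigma$ not fixed pointwise by $t$.
\end{enumerate}
We claim that $\cA$ satisfies~\eqref{star}. In the first two cases, this is part of Lemma~\ref{coprime}. In the third, $[Y,t]\leq A$. If $t$ acts non-trivially on $\Sigma$ or does not centralise $Z$, then $\cA=\Sigma$. We may thus assume that $t$ induces an element of the group $\mathcal F$ of permutations of $B$ that commute with $Z$ and stabilise every member of $\Sigma$.

The group $\mathcal F$ is abelian, is normalised by $Y$ and contains the image of $A$. Its elements of order dividing $p$ therefore form an $\mathbb F_pV$-module. Let $I$ be the augmentation ideal of $\mathbb F_pV$. Since $[t,Y]\leq A$, $[A,Y]\leq Z$ and $[Z,Y]=1$, the image of $t$ in $\mathcal F$ is annihilated by $I^3$. If $[Y,t]\leq Z$, then it is annihilated by $I^2$. Let $W\in\mathcal W$ have basis $w_1,\ldots,w_e$. Then
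$$\sum_{w\in W}w=\prod_{i=1}^e(w_i-1)^{p-1}\in I^{e(p-1)}.$$
If $|W|\geq 5$, then $e(p-1)\geq 3$. If not, then $(p,|W|)$ is $(2,4)$ or $(3,3)$, so $e(p-1)=2$ and $t_{5-p}$ does not centralise $X$. In this case $v$ is $p$-admissible, and so $[Y,t]\leq Z$. Either way, the product of the conjugates $t^w$, for $w\in W$, acts trivially on $B$. If $\sigma$ were the only member of $\cA$ in $\sigma^W$, then this product would act on $\sigma$ as $t$ does, that is, non-trivially. This proves the claim.

By Lemma~\ref{coprime}, there is $\sigma\in\cA$ such that $R_\sigma$ centralises $V$. If $t\neq 1$, then $t$ moves some vertex of $\sigma$. Apply Lemma~\ref{coprime} once more, to the action of $Z\rtimes R_\sigma$ on the vertices of $\Gamma$, taking for $\cA$ the set of vertices moved by $t$ (or all the vertices, if $t=1$). We obtain $u\in\sigma$, moved by $t$ if $t\neq 1$, such that $R_u$ centralises $Z$. Now $R_u$ centralises both $V$ and $Z$, and hence $Y$.
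\end{proof}

\subsection{Components}
Next we treat the components of $G$. Our first task is to exclude the exceptional outcome of Lemma~\ref{semisimple}.

\begin{notation*}
In this subsection, $L$ is a component of $G$, $X$ is the product of the $G$-conjugates of $L$, and $Z=\Z(X)$.
\end{notation*}

By Lemma~\ref{faithful}, $Z$ is semiregular. Moreover, $L\nleq X_vZ$ for every vertex $v$. Indeed, otherwise $L=[L,L]\leq X_v$, and $L$ would fix $v^X$ pointwise.

\begin{lemma}\label{noalt}
Assume Hypothesis~\ref{hyp}, and suppose that $LZ/Z\cong\Alt(m)$. If $v$ is a vertex and $|\Delta|\geq(m+3)/2$, then $X_vZ/Z$ does not contain the subgroup $\Alt(\Delta)$ of $LZ/Z$.
\end{lemma}
\begin{proof}
Suppose otherwise, and choose $v$ and $\Delta$ with $|\Delta|$ as large as possible. Then $4\leq|\Delta|<m$, and $|\Delta|=4$ only if $m=5$. The preimage $H$ of $\Alt(\Delta)$ in $X$ is $U\times Z$, where $U=H_v\cong\Alt(\Delta)$. The group $H/(H\cap L)$ is a quotient of $Z$, so it is abelian, and is a $2$-group when $m=5$. It follows that $U\leq L$. Double transpositions lift to elements of order $4$ in the double cover of $\Alt(m)$, so $|\Z(L)|$ is odd. In particular, $L$ is simple if $m=5$.

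Let $\mathcal U$ be the set of $G$-conjugates of $U$, and use bars for images in $\Alt(m)$. If $U'\in\mathcal U$ lies in $L$, then either $\overline{U'}=\Alt(\Delta')$ with $|\Delta'|=|\Delta|$, or $m=6$ and $\overline{U'}$ is a transitive copy of $\Alt(5)$. Also, $U'$ is determined by $\overline{U'}$, since either $U'$ is perfect or $L$ is simple. Two distinct such images generate a larger alternating group. By the choice of $\Delta$, each $L_u$ therefore contains at most one member of $\mathcal U$, and so normalises any member that it contains.

By connectedness, there is an edge $\{u,w\}$ such that $U$ fixes $w$ but not $u$. As $G_u$ and $G_w$ contain the same number of members of $\mathcal U$, some $U'\in\mathcal U$ fixes $u$ but not $w$. By Lemma~\ref{square}, $U$ and $U'$ do not commute, so $U'\leq L$. We will find
$$a\in U\text{ not normalising }U',\qquad b\in U'\cap(U')^a\text{ not normalising }U.$$
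Then $a\in G_w\setminus G_u$, $b\in G_u\setminus G_w$ and $b$ fixes $u^a$, contrary to Lemma~\ref{square}. An involution of $\Alt(m)$ has a unique preimage of order $2$ in $L$. It is thus enough to find $\overline a$ and $\overline b$ in $\Alt(m)$, provided that $\overline b$ is an involution when $m\geq 6$.

Suppose that $\overline{U'}=\Alt(\Delta')$. Note that $|\Delta\cap\Delta'|\geq 3$. Choose $x\in\Delta\setminus\Delta'$, $y\in\Delta'\setminus\Delta$ and distinct $i,j\in\Delta\cap\Delta'$, and let $\overline a=(x\;i\;j)$. Then $\Delta'\cap(\Delta')^{\overline a}=\Delta'\setminus\{i\}$. For $\overline b$ we take an element of $\Alt(\Delta'\setminus\{i\})$ mapping $y$ to $j$, namely a $3$-cycle if $m=5$ and a double transposition otherwise.

Finally, suppose that $m=6$ and $\overline{U'}$ is transitive. Both $\overline U$ and $\overline{U'}$ are self-normalising, and their intersection is dihedral of order $10$. Choose $\overline a\in\overline U\setminus\overline{U'}$. The intersection of $\overline{U'}$ with its conjugate by $\overline a$ is isomorphic to $\Alt(4)$, and so contains an involution $\overline b\notin\overline U$.
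\end{proof}

\begin{proposition}\label{layer}
Assume Hypothesis~\ref{hyp}. Every $X$-orbit contains an $X$-reduced vertex.
\end{proposition}
\begin{proof}
Let $v$ be a vertex and let $B$ be the set of $Z$-orbits in $v^X$. The group $N=X/Z$ is faithful on $B$, as no conjugate of $L$ lies in $X_vZ$. Let $E_1$ be generated by the elements of prime order in $E$ that stabilise $v^X$ but do not centralise $X$. Since $X$ is perfect, $E_1$ acts faithfully on $N$. If $E_1$ has a regular orbit on $B$, then the result follows. If not, Lemma~\ref{semisimple} gives a point-stabiliser in $N$ containing a subgroup $\Alt(\Delta)$ of a factor $\Alt(m)$, where $|\Delta|\geq m-s+1$ and $m\geq s^2+1\geq 2s+1$. Hence $|\Delta|\geq(m+3)/2$, contradicting Lemma~\ref{noalt}.
\end{proof}

\subsection{Conclusion}
Theorem~\ref{theorem:main} is a consequence of the following.

\begin{theorem}
Assume Hypothesis~\ref{hyp}. There is a vertex $v$ with $E_v=1$.
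\end{theorem}
\begin{proof}
Let $X_1=\Op_2(G)$ and $X_2=\Op_3(G)$. Let $X_3,\ldots,X_\ell$ be the remaining non-trivial groups $\Op_p(G)$ together with the normal closures of the components of $G$. These subgroups generate $\mathrm F^*(G)$. We construct vertices $v_0,\ldots,v_\ell$ such that $v_i$ lies in the $X_i$-orbit of $v_{i-1}$.

Suppose first that $t_2$ centralises $X_2$. Let $v_0$ be $2$-admissible. By Propositions~\ref{pcore} and~\ref{layer}, we can choose each $v_i$ to be $X_i$-reduced. By Lemma~\ref{shrink}, $E_{v_\ell}$ centralises every $X_i$.

Suppose now that $t_2$ does not centralise $X_2$. Let $v_0$ be $3$-admissible and let $R$ be the subgroup of index $2$ in $E$. Applying Proposition~\ref{pcore} with $R$ in place of $E$, for which every vertex is $2$-admissible, choose $v_1$ such that $R_{v_1}$ centralises $X_1$. By Lemma~\ref{admissible}, $v_1$ is $3$-admissible. We can thus choose $v_i$ to be $X_i$-reduced for all $i\geq 2$. By Lemma~\ref{shrink}, $E_{v_\ell}$ lies in $E_{v_1}$ and centralises $X_2,\ldots,X_\ell$. In particular it does not contain $t_2$, so it lies in $R_{v_1}$ and centralises $X_1$ as well.

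In both cases $E_{v_\ell}$ centralises $\mathrm F^*(G)$. The centraliser of $\mathrm F^*(G)$ in $G$ is its centre, which is semiregular by Lemma~\ref{faithful}. Hence $E_{v_\ell}=1$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:four}}
Let $G=\Aut(\Gamma)$, let $g\in G$ and let $v$ be a vertex. If $G_v$ is a $2$-group, then $g$ has a regular orbit: any orbit will do if $g$ has odd order, and otherwise we take the orbit of a vertex moved by the involution in $\langle g\rangle$. We may thus assume that $G_v$ induces a group of order divisible by $3$ on the neighbours of $v$. This group either is $2$-transitive or has orbits of lengths $1$ and $3$.

In the first case, $\Gamma$ is $2$-arc-transitive. By Theorem~\ref{theorem:main}, we may assume that it has girth at most $4$. If it has a triangle, then it is $\K_5$. By~\cite{PW}, the connected tetravalent $2$-arc-transitive graphs of girth $4$ are $\K_{4,4}$ and the three graphs in the following table, for which the bound holds.

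\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
$\Gamma$ & $n$ & $\Aut(\Gamma)$ & Largest element order\\ \hline
$\K_{5,5}$ minus a perfect matching & $10$ & $\Sym(5)\times\C_2$ & $10$\\
Bipartite complement of the Heawood graph & $14$ & $\mathrm{PGL}(2,7)$ & $8$\\
$4$-cube & $16$ & $\C_2\wr\Sym(4)$ & $8$\\ \hline
\end{tabular}
\end{center}

In the second case, let $u'$ be the unique neighbour of the vertex $u$ fixed by $G_u$. The map $u\mapsto u'$ is an involution commuting with $G$. Let $D$ be the digraph on the vertices of $\Gamma$ in which the out-neighbours of $u$ are the three neighbours of $u'$ other than $u$. Then $G$ is a vertex-transitive group of automorphisms of $D$. If $D$ is connected, the result follows from Proposition~\ref{prop:digraph}.

Otherwise, let $D_1$ be a connected component of $D$. The map $u\mapsto u'$ reverses the arcs of $D$, so the image $D_1'$ of $D_1$ is also a component. The union of $D_1$ and $D_1'$ is closed under adjacency in $\Gamma$, and hence these are the only two components. Now $g^2$ stabilises $D_1$, and $\langle g^2\rangle$ is faithful on $D_1$ because it commutes with $u\mapsto u'$. By Proposition~\ref{prop:digraph}, $g^2$ has order at most $n/2$, and so $g$ has order at most $n$.

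\end{document}
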